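# Non-Metric Gravity: Birkhoff Theorem without Symmetry and Rotating Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krasnov and Shtanov found the general spherically symmetric vacuum solution of non-metric gravity, in which the cosmological constant of the Plebański theory is replaced by a function $\phi$ of the curvature field $\Psi$. We remove the assumption of symmetry. Requiring only that $\Psi$ be of type D and that the light cones be real, we determine the local form of the vacuum solutions for every $\phi$ outside an explicit finite-parameter family. For a non-constant polynomial $\phi$, only the Krasnov–Shtanov solution, its analogs with other symmetry orbits, and the Nariai solution remain. The Kerr, Taub–NUT and C-metrics have no counterparts in this class. With no assumption on the algebraic type, we also show that the black hole of a non-exceptional theory has no slowly rotating perturbation with real light cones.

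For every exceptional function, we construct complex solutions of Plebański–Demiański type. Their real members include an exact, asymptotically flat, rotating black hole in a theory where $\phi$ behaves as the $4/3$ power of the curvature. Its conformal metric is that of Kerr–Newman, although no Maxwell field is present.

## I. Introduction

The vacuum black holes of general relativity (GR), rotating or not, have Weyl curvature of type D, and all type D vacuum metrics are known [1]. In this paper, we consider the corresponding problem in the non-metric theory of gravity [2] (see also [3]), with action

$$
S=\frac1{8\pi G}\int B^i\wedge F^i+\frac12\left(\Psi^{ij}+\phi(\Psi)\,\delta^{ij}\right)B^i\wedge B^j . \tag{1}
$$

Here, $B^i$ is a triple of complex two-forms, $F^i$ is the curvature of a complex $SU(2)$ connection $A^i$, the matrix $\Psi^{ij}$ is symmetric and traceless, and $\phi$ is an invariant function. Constant $\phi$ gives the Plebański formulation of GR [4]. In general, the forms $B^i$ determine a conformal metric, with respect to which they are self-dual. This conformal metric is real and Lorentzian when

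$$
B^i\wedge\overline{B^j}=0 . \tag{2}
$$

We call a solution *real* if it satisfies (2). No condition is imposed on the conformal factor.

Krasnov and Shtanov [5] obtained the spherically symmetric solution of (1) and proved that it is static. Ishibashi and Speziale [6] added electric charge and described the Nariai-type solutions. Homogeneous anisotropic solutions were studied in [7], and black-hole thermodynamics in [8]. Krasnov and Mitsou [9] showed, for a four-parameter family of theories, that a genuine modification does not preserve the reality conditions under generic evolution; a perturbative approach to these conditions is proposed in [10]. These works leave open which real solutions exist, and whether a black hole can rotate. We know of no earlier real rotating black hole in a theory (1) inequivalent to GR.

Suppose that $\Psi$ is diagonalizable with eigenvalues $(\beta,\beta,-2\beta)$, $\beta\neq0$, so that $\phi$ becomes a function $\phi(\beta)$. We find a finite-parameter family of *exceptional* functions, given by (10) and (25) below, with the following properties.

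1. If $\phi$ is not exceptional, every real type D solution with non-constant $\beta$ is locally the solution (29), which is the Krasnov–Shtanov solution with a NUT parameter and orbits of arbitrary constant curvature.
2. Every non-constant polynomial $\phi=\phi_0+O(\beta^2)$ is non-exceptional, and reality then forces the NUT parameter to vanish. This covers the examples $\phi=\phi_0\pm\ell^2\beta^2$ of [5, 6].
3. If $\phi$ is not exceptional, every real dipole perturbation of the Krasnov–Shtanov solution is pure gauge. No algebraic type is assumed here.
4. For every exceptional $\phi$, there are further, generally complex, solutions. For the function (38), they include real black holes with independent mass and spin.

Several of our tools come from GR. The Kähler structure and the Killing vector of type D Einstein spaces are described in [11]. The conformal frame of Sec. III is the "unitary" frame used for space-times with a Killing spinor [12]. The ansatz of Sec. V is a form of the ambitoric ansatz [13], which has been applied to weighted extremal Kähler metrics in [14]. Two commuting complex structures were used to derive the Kerr metric in the Plebański formalism in [15].

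The paper is arranged as follows. In Sec. II, we reduce the type D equations to Kähler form. In Sec. III, we impose reality and derive an integrability condition. The non-exceptional theories are solved in Sec. IV, and the rotating solutions are constructed in Sec. V. Section VI is a summary. The appendices treat the NUT parameter and the case of constant $\beta$.

## II. Type D ansatz and metricity equations

### A. Basic equations

We take $\phi(\beta)$ to be holomorphic in a connected domain, and the fields to be smooth. We work away from the non-metric singularities of [5], so that $B_0\wedge B_0\neq0$ and $\phi_\beta\neq-1,2$. The word "locally" will mean "near each point of a dense open set." Constant $\beta$ is considered in Appendix B; until then, $d\beta\neq0$. Let

$$
\mu=\phi+\beta,\qquad \nu=\phi-2\beta,\qquad c^2=\frac{1-\phi_\beta/2}{1+\phi_\beta}=-\frac{\nu_\beta}{2\mu_\beta}. \tag{3}
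$$

We use the eigenbasis of $\Psi$ and the conventions of [5]. The metricity equations are

$$
B_\pm\wedge B_\pm=B_\pm\wedge B_0=0,\qquad B_+\wedge B_-=-\tfrac12c^2B_0\wedge B_0 . \tag{4}
$$

With $\mathcal D=d\pm A_0\wedge$ acting on the $\pm$ components, the structural and field equations are

$$
\mathcal DB_\pm=\pm A_\pm\wedge B_0,\qquad dB_0=2\left(A_+\wedge B_--A_-\wedge B_+\right), \tag{5}
$$

$$
\mathcal DA_\pm=-\mu B_\pm,\qquad dA_0+2A_-\wedge A_+=-\nu B_0 . \tag{6}
$$

None of these equations assumes a symmetry.

### B. Kähler structure

By the Bianchi identity, Eqs. (5) also hold with $B_\pm$ and $B_0$ replaced by $\mu B_\pm$ and $\nu B_0$. Eliminating $A_\pm$ between the two sets, we get

$$
\mathcal DB_\pm=-\frac{d\mu}{3\beta}\wedge B_\pm,\qquad dB_0=\frac{d\nu}{3\beta}\wedge B_0 . \tag{7}
$$

We therefore introduce the following functions of $\beta$, with any fixed choice of integration constants:

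$$
\frac{ds}{s}=-\frac{d\mu}{3\beta},\quad \frac{d\varrho}{\varrho}=\frac{d\nu}{3\beta},\quad dx=-\frac{ds}{\varrho},\quad \lambda=\mu s,\quad w=\frac{c^2\varrho^2}{s^2}. \tag{8}
$$

The variable $x$ is a local coordinate in the $\beta$ plane, and a prime will denote $d/dx$. Equations (3) and (8) give

$$
s'=-\varrho,\qquad \lambda'=\nu s',\qquad s''=2ws,\qquad \lambda''=2w\lambda . \tag{9}
$$

Conversely, any nonzero $w(x)$ and any two independent solutions $s,\lambda$ of this linear equation define a function $\phi(\beta)$ through

$$
\phi+\beta=\lambda/s,\qquad \phi-2\beta=\lambda'/s' , \tag{10}
$$

and (8) then holds. In GR, $w=1/x^2$.

Now write

$$
B_\pm=s\,\Omega_\pm,\qquad B_0=\varrho\,\omega . \tag{11}
$$

Equations (4) and (7) become

$$
d\omega=0,\quad \mathcal D\Omega_\pm=0,\quad \Omega_\pm\wedge\Omega_\pm=\Omega_\pm\wedge\omega=0,\quad \Omega_+\wedge\Omega_-=-\tfrac12w\,\omega\wedge\omega . \tag{12}
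$$

They describe a complexified Kähler structure. The first equation of (5) reads $A_\pm\wedge\omega=\mp dx\wedge\Omega_\pm$, and its unique solution is

$$
A_\pm=\pm\iota_K\Omega_\pm,\qquad\text{where}\quad \iota_K\omega=dx . \tag{13}
$$

The second equation of (5) then follows by contracting the last equation of (12) with $K$.

Since $\mathcal D\,\iota_K\Omega_\pm=\mathcal L_K\Omega_\pm\pm(\iota_KA_0)\,\Omega_\pm$, the field equations (6) take the form

$$
\mathcal L_K\Omega_\pm=\mp\left(\lambda+\iota_KA_0\right)\Omega_\pm , \tag{14}
$$

$$
dA_0+2A_-\wedge A_+=\lambda'\omega . \tag{15}
$$

The system (12)–(15) is equivalent to (4)–(6). It shows that, for any $\phi$, a type D solution is invariant along the complex vector field $K$ up to a gauge transformation.

## III. Field equations for real solutions

### A. Structural equations

For a real solution, there is a null tetrad $l,n,m,\bar m$ of a real metric with $\Omega_-\propto m\wedge l$ and $\Omega_+\propto n\wedge\bar m$. Put $(e^1,e^2,e^3,e^4)=(l,n,-m,\bar m)$ and $e^{ab}=e^a\wedge e^b$. By a real rescaling, a boost and a rotation, we arrange that

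$$
\omega=f\left(e^{12}+e^{34}\right),\quad \Omega_-=\sqrt w\,f\,e^{13},\quad \Omega_+=\sqrt w\,f\,e^{24},\quad |f|=1 . \tag{16}
$$

The function $\chi=\log f$ is imaginary.

Both $\omega$ and $\bar\omega=f^{-1}(e^{12}-e^{34})$ are closed, so

$$
de^{12}=-d\chi\wedge e^{34},\qquad de^{34}=-d\chi\wedge e^{12}.
$$

By $\mathcal D\Omega_\pm=0$ and its complex conjugate, the pairs $(e^1,e^3)$, $(e^2,e^4)$, $(e^1,e^4)$ and $(e^2,e^3)$ satisfy the Frobenius condition. Thus $de^1$ has no $e^{23}$ or $e^{24}$ component, and similarly for the other $de^a$. Together, these conditions give

$$
\begin{aligned}
de^1&=\alpha\wedge e^1-\chi_2e^{34}, & de^2&=-\alpha\wedge e^2+\chi_1e^{34},\\
de^3&=\sigma\wedge e^3-\chi_4e^{12}, & de^4&=-\sigma\wedge e^4+\chi_3e^{12},
\end{aligned} \tag{17}
$$

where $\alpha$ and $\sigma$ are one-forms and $d\chi=\chi_ae^a$. In the rest of this section, reality enters only through (17).

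The equations keep their form under the exchange $(1\leftrightarrow2,\ 3\leftrightarrow4)$ and under the exchange $(1\leftrightarrow3,\ 2\leftrightarrow4)$. Each acts on the solution as a gauge transformation.

For a scalar $y$, define

$$
Dy_{1,2}=dy_{1,2}\pm\alpha\,y_{1,2},\qquad Dy_{3,4}=dy_{3,4}\pm\sigma\,y_{3,4},
$$

and extend $D$ by the Leibniz rule. We write $Dy_a=y_{ab}e^b$ and $Dy_{ab}=y_{abc}e^c$. The $e^{134}$ and $e^{124}$ components of $d(de^2)=0$ and the $e^{134}$ component of $d(de^3)=0$ give

$$
\chi_{11}=0,\qquad (d\alpha)_{14}=(d\sigma)_{14}=\chi_1\chi_4 . \tag{18}
$$

The forms $De^a$ contain only $e^{12}$ and $e^{34}$. Hence,

$$
y_{ab}=y_{ba}\quad(a=1,2;\ b=3,4),\qquad y_{141}=y_{114}+\chi_1\chi_4\,y_1 . \tag{19}
$$

### B. Integrability condition

Let $v=\frac12\log w$, and let $J$ act as $-1$ on $e^1,e^3$ and as $+1$ on $e^2,e^4$. The vector $K$ has components $f^{-1}(x_2,-x_1,x_4,-x_3)$. Equations (12), (13) and (17) determine the connection:

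$$
\begin{gathered}
A_-=\sqrt w\,(x_4e^1-x_2e^3),\qquad A_+=\sqrt w\,(x_3e^2-x_1e^4),\\
A_0=\alpha+\sigma+Jd(\chi+v).
\end{gathered} \tag{20}
$$

By (14), the form $\mathcal L_Ke^2$ is a combination of $e^2$ and $e^4$. Its $e^1$ and $e^3$ components therefore vanish, which means

$$
x_{11}=\chi_1x_1,\qquad x_{13}=\chi_1x_3+\chi_3x_1 . \tag{21}
$$

The $e^{14}$ component of (15) is

$$
\Phi+v'x_{14}+(v''-w)\,x_1x_4=0,\qquad \Phi:=\chi_{14}+\chi_1\chi_4 . \tag{22}
$$

From (18), (19) and (21), we have

$$
\Phi_1=\chi_1\Phi,\qquad x_{141}=\chi_1x_{14}+\Phi x_1,\qquad (x_1x_4)_1=\chi_1x_1x_4+x_1x_{14}.
$$

Applying $D_1-\chi_1-v'x_1$ to (22) thus eliminates $\chi$ and leaves

$$
x_1\left(Q\,x_{14}+\tfrac12Q'x_1x_4\right)=0,\qquad Q:=2v''-v'^2-w . \tag{23}
$$

Consider a region where $x_1\neq0$ and $Q\neq0$. Put $d\zeta=\sqrt Q\,dx$, and denote $d/d\zeta$ by a dot. Equations (23) and (21) become

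$$
\zeta_{14}=0,\qquad \zeta_{11}=\left(\chi_1-\frac{\ddot x}{\dot x}\,\zeta_1\right)\zeta_1 .
$$

The last identity of (19), with $y=\zeta$, now gives $\Phi=\zeta_1\zeta_4\,\partial_\zeta^2\log\dot x$. On the other hand, (22) reads $\Phi=(w\dot x^2-\ddot v)\,\zeta_1\zeta_4$. Comparing the two, we obtain

$$
\mathcal E\,x_1x_4=0,\qquad \mathcal E:=\partial_\zeta^2\log W-2W,\qquad W:=w\dot x^2=\frac wQ . \tag{24}
$$

The quantities $Q$ and $\mathcal E$ are functions of $\beta$ determined by the theory alone. We call $\phi$ *exceptional* if $Q\equiv0$ or $\mathcal E\equiv0$. This property does not depend on the integration constants in (8).

### C. Exceptional functions

*A function $\phi$ is exceptional if and only if, for some local parameter $\zeta$ and constants $\epsilon,\kappa$,*

$$
\dot x=\frac1{u^2},\quad w=\frac{u^4}{\gamma^2},\qquad \ddot u=\epsilon^2u,\quad \ddot\gamma=\kappa^2\gamma,\quad \dot\gamma^2-\kappa^2\gamma^2=1 . \tag{25}
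$$

To see this, put $P=w^{-1/2}$, so that

$$
Q=\frac{P'^2-2PP''-1}{P^2}. \tag{26}
$$

If $Q\equiv0$, differentiation gives $P'''=0$. After a shift of $x$, we then have $P=\pm x(1-zx)$ with constant $z$. This is (25) with $x=-1/\zeta$, $u=\zeta$ and $\gamma=\zeta+z$.

If $Q\not\equiv0$, define $u=\dot x^{-1/2}$ and $\gamma=W^{-1/2}$. The equation $\mathcal E=0$ is $\dot\gamma^2-\gamma\ddot\gamma=1$, and its derivative shows that $\ddot\gamma/\gamma$ is a constant $\kappa^2$. Substitution of $P=\gamma/u^2$ in (26) then gives

$$
Q=u^4\left(4\ddot u/u-\kappa^2\right).
$$

Since $Q=u^4$ by the definition of $\zeta$, the ratio $\ddot u/u$ is constant.

Conversely, (25) implies $Q=(4\epsilon^2-\kappa^2)u^4$. Either $Q$ vanishes, or $d\zeta$ is a constant multiple of $\sqrt Q\,dx$ and $\mathcal E$ vanishes.

Thus the exceptional functions, given by (10) and (25), form a finite-parameter family.

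## IV. Solution and analysis

### A. General solution

Let $\phi$ be non-exceptional. The zeros of $Q$ and $\mathcal E$ are isolated in the $\beta$ plane, and $d\beta\neq0$. Hence (24), its exchanged version, and continuity give

$$
x_1x_4=x_2x_3=0 . \tag{27}
$$

Neither $A_+$ nor $A_-$ can vanish on an open set, because (6) would then imply $\mu\equiv0$. By (20) and (27), locally either $x_3=x_4=0$ and $x_1x_2\neq0$, or the same holds with the two pairs of indices exchanged. It is enough to integrate the first case.

In this case, $x_{13}=x_{31}=0$, so (21) gives $\chi_3=0$. Similarly, $\chi_4=0$. The $e^{34}$ component of $d(dx)=0$ is $x_2\chi_1=x_1\chi_2$. Therefore $df=N\,dx$ for some function $N$, with $dN\wedge dx=0$. The relations $f_{11}=\chi_1f_1$ and $x_{11}=\chi_1x_1$ imply $N_1=0$, so $N$ is constant:

$$
f=f_0+Nx . \tag{28}
$$

The last two equations of (17) now describe a two-dimensional metric $dl^2=-2e^3e^4$. Its Gaussian curvature $k$ is given by $d\sigma=k\,e^{34}$.

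By a complex boost, set $x_1=x_2=\xi$. Then $\xi$ is constant in the directions 3 and 4, by (19). With (20), the equations $\mathcal DA_\pm=-\lambda\Omega_\pm$ become

$$
\begin{aligned}
d\log(\sqrt w\,\xi)+\sigma-A_0&=\lambda f\,e^1/\xi \pmod{e^3},\\
d\log(\sqrt w\,\xi)-\sigma+A_0&=\lambda f\,e^2/\xi \pmod{e^4}.
\end{aligned}
$$

They show that $\sigma-A_0$ has no $e^4$ or $e^3$ component, so both hold as exact equalities. Their sum and difference give

$$
d(w\xi^2)=w\lambda f\,dx,\qquad A_0=\sigma-\lambda\vartheta,\qquad \vartheta:=\frac{f}{2\xi}\left(e^1-e^2\right).
$$

We have $\omega=\vartheta\wedge dx+fe^{34}$, and the remaining equation (15) reduces to

$$
\lambda\,d\vartheta=\left(k+2w\xi^2-\lambda'f\right)e^{34}.
$$

Thus $d\vartheta$ is proportional to $e^{34}$, and $d\omega=0$ fixes $d\vartheta=-Ne^{34}$. It follows that $2w\xi^2=\lambda'f-N\lambda-k$. Differentiating this relation and using $\lambda''=2w\lambda$, we find $dk=0$.

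We have obtained the following result. *For non-exceptional $\phi$, the conformal metric of every real type D solution with non-constant $\beta$ is locally*

$$
2f\left(e^1e^2+e^3e^4\right)=\Theta\,\vartheta^2-\frac{dx^2}{\Theta}-f\,dl^2,\qquad \Theta=\frac{k+N\lambda-\lambda'f}{wf}. \tag{29}
$$

*Here $dl^2$ has constant curvature $k$, the function $f$ is given by (28), and $d\vartheta=-Ne^{34}$. The field $B$ is given by (11) and (16).*

The constant $N$ is a NUT parameter. For $N=0$, we have $\vartheta=dt$. If also $k>0$, we rescale $dl^2$ and $f$ to make $k=1$, and put $r^2=f\varrho$. Then

$$
\frac{d\log r}{d\beta}=\frac{\phi_\beta-2}{6\beta},\qquad wf\,\Theta=1-(2\beta-\phi)\,r^2 .
$$

The last expression is the function $g_*^{-2}$ of [5], and (29) multiplied by $\varrho$ is the Krasnov–Shtanov metric. The cases $k\le0$ are its planar and hyperbolic versions. In the exchanged case $x_1=x_2=0$, the surface of constant curvature is Lorentzian. We allow $\beta$ to run along any curve in the complex plane that is compatible with (2).

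### B. Regular and polynomial functions

Suppose that $\phi$ is regular at $\Psi=0$, so that it is holomorphic at $\beta=0$ with $\phi=\phi_0+O(\beta^2)$. Put $b=\beta^{1/3}$ and $I=\int_0^b\phi_\beta\,db/b$. A solution of (8) is

$$
s=\frac{e^{-I}}b,\quad \varrho=\frac{e^{I}}{b^2},\quad x=\int_0^b(1+\phi_\beta)\,e^{-2I}db,\quad w=\frac{c^2e^{4I}}{b^2}. \tag{30}
$$

Hence $wx^2$ is a power series in $x^3$ with constant term one.

If $wx^2\not\equiv1$, then $P=x(1+Cx^j+\dots)$, where $C\neq0$ and $j$ is a positive multiple of three. Equations (26) and (24) give

$$
Q=2(1-j^2)\,C\,x^{j-2}+\dots,
$$

$$
Q\,\mathcal E=(\log W)''-\frac{Q'}{2Q}(\log W)'-2w=\frac{j^2-4}{2x^2}+\dots \tag{31}
$$

Neither expression vanishes, so $\phi$ is not exceptional.

If $wx^2\equiv1$, then $s=1/x+\tau x^2$ with constant $\tau$, and $\lambda=\phi_0s+x^2$. Eliminating $x$ from (10), we get

$$
\phi-\phi_0=\tau\,(\phi-\phi_0+\beta)(\phi-\phi_0-2\beta). \tag{32}
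$$

*The solutions of (32) are therefore the only regular exceptional functions.* They have the same $w$ as GR. For generic $\tau$, they arise from GR by the known shift of $B$ by a multiple of $F$ [9, 16].

A non-constant polynomial cannot satisfy (32), as one sees by comparing degrees. In Appendix A, we prove that reality also forces $N=0$ for such a polynomial. Together with Appendix B, this gives a Birkhoff theorem in which no symmetry is assumed:

*If $\phi(\beta)=\phi_0+O(\beta^2)$ is a non-constant polynomial, every real type D vacuum solution is locally either the Krasnov–Shtanov solution (29), with $N=0$ and orbits of constant curvature, or the (anti-)Nariai solution.*

### C. Absence of slow rotation

A rotating black hole might fail to be of type D. At first order in the spin, this possibility can be excluded.

Consider the Krasnov–Shtanov solution on the product of a rectangle in the $(t,r)$ plane and $S^2$, away from horizons and non-metric singularities. *If $\phi$ is not exceptional, the dipole part of any solution of the linearized field equations and of the linearized condition (2) is pure gauge.*

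The dipole part is obtained by averaging over the rotation group with a real character. It therefore satisfies the same linearized equations and reality condition. The components of $\delta\Psi$ have spin weights $0,\pm1,\pm2$. A dipole has no components of spin weight $\pm2$, and those of weight $\pm1$ can be removed by a gauge rotation because $\beta\neq0$. So the perturbed solution is automatically of type D to first order.

The derivation of (24) uses only differentiation and algebraic operations that are regular where the background has $x_1Q\neq0$. It is thus valid to first order. In the background, $x_1x_2Q\,\mathcal E\neq0$ on a dense set. Hence $x_3=x_4=0$ to first order, and (21) gives $\chi_3=\chi_4=0$.

The background $\chi$ is constant, so $\delta\chi$ is spherically symmetric. Being a dipole, it vanishes. By (17), the perturbed metric $2(e^1e^2+e^3e^4)$ is then a product of two surfaces, and $x$ is a function on the first of them.

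An infinitesimal diffeomorphism, which we may project to its dipole part, returns the two foliations to their background positions. The perturbations of $x$ and of the first factor are now spherically symmetric, so they vanish too. A dipole perturbation of the round sphere is generated by a diffeomorphism. Finally, the metric, $f$ and $x$ determine $B$ and $A$ up to gauge, which proves the statement.

In particular, these theories have no real analog of the Lense–Thirring field.

## V. Rotating solutions in exceptional theories

### A. Separable solutions

Let $\phi$ be exceptional, with $u$ and $\gamma$ as in (25). Put $\Gamma=\dot\gamma/\gamma$, so that $\dot\Gamma=-\gamma^{-2}$ and $\dot\Gamma+\Gamma^2=\kappa^2$. The function $\lambda$ can always be written as

$$
\lambda=-\frac{\dot R-\Gamma R}{u},\qquad \ddot R=\epsilon^2R+C\gamma,\qquad C=\text{const}. \tag{33}
$$

Indeed, $y=\dot R-\Gamma R$ satisfies $\ddot y=(\epsilon^2+2\gamma^{-2})\,y$, which is the equation $\lambda''=2w\lambda$. The pairs $(R,C)$ form a three-dimensional space, and only $R\propto\gamma$ gives $y=0$. So every solution $\lambda$ is obtained.

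Introduce coordinates $(t,\psi,X,Y)$, and set $\zeta=X+Y$ and $\eta=X-Y$. Choose functions $h(\eta)\neq0$ and $H(\eta)$ with

$$
h_{\eta\eta}=\epsilon^2h,\qquad H_{\eta\eta}=\kappa^2H+Ch .
$$

Both $uh$ and $\gamma H+Rh$ are annihilated by $\partial_X\partial_Y=\partial_\zeta^2-\partial_\eta^2$. They therefore separate:

$$
\Sigma:=uh=p(X)-q(Y),\qquad \gamma H+Rh=U(X)+V(Y). \tag{34}
$$

Put $T=(dt+q\,d\psi)/\Sigma$ and $\tilde T=(dt+p\,d\psi)/\Sigma$. *Then (11) and (16), with*

$$
e^{1,2}=\sqrt{\frac U2}\left(T\mp\frac{dX}U\right),\quad e^{3,4}=\sqrt{\frac V2}\left(\tilde T\mp\frac{dY}V\right),\quad f=\frac hu , \tag{35}
$$

*give a solution of the vacuum equations.* At this stage all quantities may be complex, and $|f|=1$ is not required.

To verify this, we first compute

$$
\omega=u^{-2}\left[dt\wedge d\zeta+d\psi\wedge(q\,dX+p\,dY)\right].
$$

This form is closed because $p_X-q_Y=2\Sigma\dot u/u$, and it gives $K=\partial_t$. Next,

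$$
\Omega_\mp=\frac{\sqrt{UV}}{2\gamma}\left[dt\mp\left(\frac{p\,dX}U-\frac{q\,dY}V\right)\right]\wedge\left[d\psi\pm\left(\frac{dX}U-\frac{dY}V\right)\right].
$$

The one-forms in square brackets are closed. Hence (12) holds with

$$
\begin{gathered}
A_0=Jd\log\frac{\sqrt{UV}}\gamma=a_1T+a_2\tilde T,\\
a_1=\tfrac12U_X-\Gamma U,\qquad a_2=\tfrac12V_Y-\Gamma V .
\end{gathered} \tag{36}
$$

By (33) and (34), $a_1+a_2=(\partial_\zeta-\Gamma)(U+V)=-\lambda\Sigma$. So $\iota_KA_0=-\lambda$, and (14) holds.

The same relation gives

$$
A_0=-\lambda\,dt+(a_2-\lambda q)\,d\psi=-\lambda\,dt-(a_1+\lambda p)\,d\psi .
$$

We use the first expression to differentiate with respect to $X$, and the second with respect to $Y$. The result is

$$
dA_0=\lambda'\omega+\gamma^{-2}(V\,dX-U\,dY)\wedge d\psi .
$$

By (13), the last term equals $-2A_-\wedge A_+$. This proves (15).

The reflection $Y\to-Y$ shows that $f^{-1}(e^{12}-e^{34})$ is also closed and that the pairs $(e^1,e^4)$ and $(e^2,e^3)$ are integrable. These solutions thus satisfy (17) with $x_1x_4\neq0$. Consequently, the structure (17) is compatible with $x_1x_4\neq0$ *precisely* for the exceptional functions.

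Real solutions arise, for example, when $\epsilon^2$ and $\kappa^2$ are real, $X$ is real and $Y$ is imaginary. Take $h(\bar\zeta)=\overline{u(\zeta)}$, $H(\bar\zeta)=c_1\overline{\gamma(\zeta)}$ and $R=c_2u$, with real $c_1,c_2$. Both sums in (34) are then real, and (35) is a Lorentzian null tetrad where $U>0>V$.

### B. Rotating black hole

Let $M$ and $z$ be real constants, and take

$$
u=\zeta,\quad h=\eta,\quad \gamma=\zeta+z,\quad H=\eta-M,\quad R=-(M+z).
$$

Then $\lambda=-(M+z)/(\zeta\gamma)$. A second solution of (9) is $s=-\gamma^2/\zeta$, for which $\varrho=\zeta^2-z^2$. Equation (10) gives

$$
\beta=\frac{(M+z)\,\zeta}{(\zeta+z)^3(\zeta-z)},\qquad \phi=-\frac z\zeta\,\beta . \tag{37}
$$

Eliminating $\zeta$, we find

$$
\phi^3=L\,(\phi+\beta)(\phi-\beta)^3,\qquad \phi=-L^{1/3}\beta^{4/3}+\dots, \tag{38}
$$

where

$$
z^3=L\,(M+z). \tag{39}
$$

We regard (38), with fixed $L=\pm\ell^2$, as the definition of the theory. It extends to an invariant function of $\Psi$ near the type D matrices through $\beta=-\mathrm{Tr}\,\Psi^3/\mathrm{Tr}\,\Psi^2$. Since $\phi_\beta\to0$ as $\beta\to0$, it approaches GR at small curvature. The mass $M$ is then free, and (39) determines $z$.

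For a real spin parameter $a$, set

$$
X=r,\quad Y=-ia\cos\theta,\quad \psi=-\varphi/a,\quad p=r^2+a^2,\quad q=-V=a^2\sin^2\theta .
$$

Then

$$
\zeta=r-ia\cos\theta,\qquad \Sigma=|\zeta|^2,\qquad U=\Delta:=r^2-2Mr+a^2-Mz .
$$

The tetrad (35), multiplied by $\sqrt\Sigma$, becomes

$$
\begin{aligned}
l,\,n&=\sqrt{\frac\Delta{2\Sigma}}\left(dt-a\sin^2\theta\,d\varphi\mp\frac\Sigma\Delta\,dr\right),\\
m&=\frac{\Sigma\,d\theta+i\sin\theta\left[(r^2+a^2)\,d\varphi-a\,dt\right]}{\sqrt{2\Sigma}} .
\end{aligned} \tag{40}
$$

After the gauge rotation that reverses the signs of $A_\pm$ and $B_\pm$, the solution is

$$
\begin{gathered}
B_-=\Big(1+\frac z\zeta\Big)\,m\wedge l,\qquad B_+=\Big(1+\frac z\zeta\Big)\,n\wedge\bar m,\\
B_0=\Big(1-\frac{z^2}{\zeta^2}\Big)\left(l\wedge n-m\wedge\bar m\right),\\
A_-=-\frac{\sqrt\Delta\,m+ia\sin\theta\;l}{(\zeta+z)\sqrt{2\Sigma}},\qquad A_+=-\frac{\sqrt\Delta\,\bar m-ia\sin\theta\;n}{(\zeta+z)\sqrt{2\Sigma}},\\
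A_0=\frac{M+z}{\zeta(\zeta+z)}\left(dt-a\sin^2\theta\,d\varphi\right)-\Big(i\cos\theta+\frac{a\sin^2\theta}{\zeta+z}\Big)d\varphi .
\end{gathered} \tag{41}
$$

The forms (40) are the principal null tetrad of the Kerr–Newman metric, with the squared charge replaced by $-Mz$. So (41) satisfies (2) exactly. For $a=0$, it is the solution of [5] for the function (38), with areal radius $\sqrt{r^2-z^2}$ and $g_*^{-2}=\Delta/(r+z)^2$.

There is a horizon at

$$
r_+=M+\sqrt{M^2+Mz-a^2},\qquad\text{provided that}\quad a^2\le M^2+Mz . \tag{42}
$$

Let $M/\ell$ be large, so that $|z|/M\approx(\ell/M)^{2/3}$ is small. For every spin allowed by (42) and every $r\ge r_+$, we have

$$
|z/\zeta|\le|z|/M,\qquad |\arg\beta|\le3\pi/4+O(|z|/M).
$$

The exterior therefore lies on a single holomorphic branch of (38). It contains no non-metric singularity, since $c=\zeta/(\zeta-z)$ is close to one.

The usual boost and rotation of (40) make $B$ smooth and non-degenerate on the future horizon and on the axis. The connection, which (5) determines algebraically, is then smooth there as well. Thus (41) describes a regular, asymptotically flat, rotating black hole. For $L>0$, its maximal spin exceeds the Kerr value by the relative amount $\frac12(\ell/M)^{2/3}$, to leading order.

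The real Kerr–Newman metric is a local function of the fields. It equals the canonical metric of [5] divided by $1-\phi^2/\beta^2$. For $a\neq0$, the canonical metric itself has a complex conformal factor, and the additional condition $\mathrm{Re}\,(B^i\wedge B^i)=0$ used in GR does not hold.

## VI. Summary

We have studied the vacuum solutions of theory (1) that have real light cones, without assuming any symmetry. The results are as follows.

1. The type D equations reduce to a Kähler system with a Killing vector. The function $\phi$ enters through the linear equation $\lambda''=2w\lambda$.

2. Outside the finite-parameter family (25), every real type D solution is locally either (29) or of Nariai type. This applies to all functions regular at $\Psi=0$ except (32).

3. For non-constant polynomial $\phi$, the NUT parameter vanishes as well. The symmetry of the Krasnov–Shtanov solution and its analogs is then a consequence of their algebraic type.

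4. In a non-exceptional theory, the spherical black hole has no real slowly rotating perturbation of any algebraic type. Real solutions of general algebraic type at finite spin are not covered by this statement.

5. Every exceptional theory has the separable solutions (35), and theory (38) has the real rotating black holes (41). We have not classified all real solutions of the exceptional theories, and we make no claim about the preservation of (2) for general initial data.

## Appendix A: Proof of the absence of the NUT parameter

Let $\phi=\phi_0+O(\beta^2)$ be a polynomial of degree $d\ge2$, and suppose that (29) is real with $N\neq0$. Write $f=N(x-x_0)$. Since $|f|=1$, the values of $x$ cover an arc of a circle centered at $x_0$. On this arc, the function

$$
Z:=2\chi_1\chi_2=\frac{N\left[(x-x_0)\lambda'-\lambda\right]-k}{w\,(x-x_0)^2} \tag{A1}
$$

is nonzero, and it is real because $\chi$ is imaginary. In the exchanged case, the same expression equals $2\chi_3\chi_4=2|\chi_3|^2$ and is again real. We will show that the behavior of $Z$ at $x=x_0$ and at $x=\infty$ contradicts the Schwarz reflection principle.

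By (30), $x(b)$ is entire and $Z(b)$ is meromorphic. As $b\to\infty$, uniformly in direction,

$$
x=-\tfrac12\,b\,e^{-2I}\left[1+o(1)\right]+O(1). \tag{A2}
$$

To prove this, use $y=-2I$ as the integration variable at large $b$. Then $dx=g\,e^ydy$, with $g=-b(1+\phi_\beta)/(2\phi_\beta)$. Continue the path of integration from $y$ to infinity in the direction $e^{\pm3\pi i/4}$, with the sign of $\mathrm{Im}\,y$. This ray stays at a distance of at least $|y|/\sqrt2$ from the origin. The complete integral takes one of finitely many values, one for each sector in which $e^{-2I}$ decays. Since $g$ behaves as a power of $y$, dominated convergence shows that the added part is $-g\,e^y[1+o(1)]$. This gives (A2).

Along any path on which $x\to\infty$, we therefore have $b\to\infty$ and $x\sim-\frac12be^{-2I}$. Using (30) and $c^2\to-1/2$, we find

$$
wx^2\to-\frac18,\qquad (x-x_0)\lambda'-\lambda\sim-\frac{\phi\,e^{-I}}{2b},\qquad Z^2\sim\text{const}\cdot b^{6d-3}\,x . \tag{A3}
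$$

Here and below, "const" denotes a nonzero constant.

Next, there is a point $b_1$ with $x(b_1)=x_0$. Indeed, $x(0)=0$ and $x(e^{2\pi i/3}b)=e^{2\pi i/3}x(b)$. If $x_0$ were omitted, three values would be omitted, contrary to Picard's theorem. Near $b_1$, we have $Z\sim\text{const}\cdot(x-x_0)^{-\rho}$ for some rational $\rho$.

The function $x(b)$ has finitely many critical points. It has finite order, so by the Denjoy–Carleman–Ahlfors theorem it has finitely many asymptotic values. It is thus a covering over the complement of a finite set $\mathcal S$ [17].

Choose a path from a generic point of the arc, in the $b$ plane, to $b_1$. We can arrange that its image avoids $\mathcal S$, the reflection of $\mathcal S$ in the circle, and $x_0$ before the end point, and that it approaches $x_0$ along a straight line. The reflected image $\tilde x$ tends to infinity along a ray and lifts to a path $\tilde b$ with the same starting point.

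By the reflection principle and analytic continuation, $Z(\tilde b)=\overline{Z(b)}$ along these paths. Hence $Z(\tilde b)\sim\text{const}\cdot\tilde x^{\rho}$, and (A3) gives

$$
\tilde b^{\,6d-3}\sim\text{const}\cdot\tilde x^{\,2\rho-1}.
$$

Since $\tilde b\to\infty$, we must have $2\rho>1$. Since $\arg\tilde x$ is bounded, the continuous branches of $\log\tilde x$ and $\log\tilde b$ are both $O(\log|\tilde b|)$. Taking the logarithm of (A2), we obtain $I(\tilde b)=O(\log|\tilde b|)$. This is impossible, because $I$ is a polynomial of degree $3(d-1)>0$. Therefore $N=0$.

## Appendix B: Solutions with constant β

Equations (12)–(17) remain valid when $\beta\neq0$ is constant. In this case, $K=0$ and $A_\pm=0$, so (6) requires $\phi+\beta=0$. Equation (15) becomes $dA_0=\lambda'\omega$, with $\lambda'\neq0$.

The triple $(\Omega_\pm/\sqrt w,\ \omega)$ then satisfies the Plebański equations of GR. So the complex metric $2f(e^1e^2+e^3e^4)$ is Einstein, and its self-dual Weyl tensor $W^+$ is nonzero and of type D. Its complex conjugate, which differs from it by the factor $f^{-2}$, is also Einstein.

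The Weyl tensor is thus divergence-free in both metrics, which implies $W^+_{abcd}\nabla^d\chi=0$. For type D, this gives $d\chi=0$. By (17), the metric is a product of two surfaces. Being Einstein, it has factors of equal constant curvature, so it is the Nariai or anti-Nariai metric (compare [6]).

## References

[1] W. Kinnersley, J. Math. Phys. **10**, 1195 (1969); J. F. Plebański and M. Demiański, Ann. Phys. **98**, 98 (1976).

[2] K. Krasnov, "Renormalizable non-metric quantum gravity?", hep-th/0611182; "Non-metric gravity I: Field equations," gr-qc/0703002.

[3] I. Bengtsson, "The cosmological constants," Phys. Lett. B **254**, 55 (1991).

[4] J. F. Plebański, J. Math. Phys. **18**, 2511 (1977).

[5] K. Krasnov and Yu. Shtanov, "Non-metric gravity II: Spherically symmetric solution, missing mass and redshifts of quasars," Class. Quantum Grav. **25**, 025002 (2008).

[6] A. Ishibashi and S. Speziale, "Spherically symmetric black holes in minimally modified self-dual gravity," arXiv:0904.3914.

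[7] Y. Herfray, K. Krasnov and Yu. Shtanov, "Anisotropic singularities in chiral modified gravity," arXiv:1510.05820.

[8] K. Krasnov, "Deformations of GR and BH thermodynamics," Class. Quantum Grav. **33**, 155012 (2016).

[9] K. Krasnov and E. Mitsou, "Deformations of GR, geometrodynamics and reality conditions," arXiv:2012.05706.

[10] S. H. Alexander and A. Hell, "Embracing complexity: A prescription to live with complex extensions of gravity," arXiv:2612.29765.

[11] L. P. Hughston and P. Sommers, Commun. Math. Phys. **33**, 129 (1973); E. J. Flaherty, *Hermitian and Kählerian Geometry in Relativity* (Springer, 1976); A. Derdziński, Compositio Math. **49**, 405 (1983).

[12] B. P. Jeffryes, Proc. R. Soc. Lond. A **392**, 323 (1984); see also arXiv:0908.1463.

[13] V. Apostolov, D. M. J. Calderbank and P. Gauduchon, "Ambitoric geometry I," J. Reine Angew. Math. **721**, 109 (2016).

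[14] V. Apostolov and D. M. J. Calderbank, "The CR geometry of weighted extremal Kähler and Sasaki metrics," arXiv:1810.10618.

[15] K. Krasnov and A. Shaw, "Kerr metric from two commuting complex structures," arXiv:2408.04389.

[16] K. Krasnov, "Field redefinitions and Plebanski formalism for GR," arXiv:1708.07694.

[17] R. Nevanlinna, *Analytic Functions* (Springer, 1970), Chap. XI.
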